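\documentclass[twocolumn,prl,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Cubic logarithm and exact scaling function of the pair conductivity at the dirty superconductor-metal transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the zero-temperature Aslamazov-Larkin conductivity of a disordered nanowire near its superconductor-metal quantum phase transition, within the self-consistent large-$N$ theory. At criticality it grows as $\ln^3(1/\omega)$, one power of the logarithm faster than previously predicted. The extra factor comes from dissipation inside phase-locked clusters. We prove this for bounded disorder of any strength, without a decimation approximation, and obtain the amplitude and the scaling function on both sides of the transition.
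\end{abstract}

\maketitle

A superconducting wire can be turned into a metal by making it thinner or by strengthening pair breaking \cite{expt}. The standard theory of this superconductor-metal transition involves a Cooper pair field with Ohmic damping \cite{fl,swt}. Quenched disorder changes the transition qualitatively. A strong-disorder renormalization group \cite{hkv}, building on Fisher's solution of the random Ising chain \cite{fisher}, leads to an infinite-randomness critical point. There a frequency $\omega$ probes lengths of order $\Gamma^{1/\psi}$, with $\Gamma=\ln(\omega_0/\omega)$ and $\psi=1/2$. Large-$N$ numerics \cite{drms} and Monte Carlo simulations \cite{iv} support this activated scaling.

Transport at this critical point was studied by Del Maestro, Rosenow, Hoyos and Vojta \cite{drhv}. From an average over two-site clusters and data for up to 128 sites, they proposed $\sigma'\sim\Gamma^2$ at criticality, with an empirical scaling function in the metal. Later work on overdamped modes has concentrated on two dimensions \cite{later}. To our knowledge, the $\Gamma^2$ law has not been revised.

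In this Letter, we prove that the conductivity of the same large-$N$ theory grows as $\Gamma^3$. Let $L$ be the length of the wire and $\delta$ the distance from criticality, positive in the metal. In any limit with $\Gamma\to\infty$, $L/\Gamma^2\to\infty$ and $\delta\Gamma\to x$, the disorder average obeys
\begin{equation}
\E\,\sigma'(\omega)=\frac{4e^2}{h}\,\ell_0\,\Gamma^3\,[\Phi(x)+o(1)].
\label{main}
\end{equation}
Microscopic details enter only through $\delta$ and the length $\ell_0$, both defined below. The function $\Phi$ is given by Eqs.~\eqref{flow}--\eqref{Phi}. It satisfies $0.3285<\Phi(0)<0.3291$ and
\begin{equation}
\Phi(x)\simeq\begin{cases}e^{-2x}/(6x), & x\to+\infty,\\ e^{4|x|}/(4|x|^3), & x\to-\infty.\end{cases}
\label{tails}
\end{equation}

We use the lattice model of Refs.~\cite{drms,drhv} and set $\hbar$, $\omega_0$, the damping constant and the lattice spacing to one. The pair propagator at imaginary frequency $\nu>0$ is $G(\nu)=(\M+\nu)^{-1}$. The symmetric tridiagonal matrix $\M>0$ solves
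\begin{gather}
\M_{i,i+1}=-D_i,\qquad n_i=-(\ln\M)_{ii},\nonumber\\
\M_{ii}=\alpha_i+D_{i-1}+D_i+gn_i .
\label{model}
\end{gather}
Here $\pi g>0$ is the quartic coupling and $\langle|\Psi_i|^2\rangle=(n_i+\ln\Lambda)/\pi$. The frequency cutoff $\Lambda$ is sent to infinity with $g\ln\Lambda$ absorbed in $\alpha_i$. Bonds leaving the chain are dropped from $\M$. The solution exists and is unique, being the maximizer of
\[
\Tr(\M-\M\ln\M)-\sum_i(\M_{ii}-\alpha_i-D_{i-1}-D_i)^2/2g,
\]
which is strictly concave in the diagonal entries.

All couplings are independent. The $D_i$ are identically distributed in a compact subset of $(0,\infty)$. The $\alpha_i-\bar\alpha$ have a fixed density $P$, supported on a bounded interval and positive and $C^1$ inside it; a box distribution is an example. The transition is tuned by $\bar\alpha$. Below, $C$ and $c$ are positive constants that do not depend on $L$ or $\omega$.

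For an interval $I$ of sites, define
\begin{equation}
W[I]=\sum_{i\in I}(n_i+\ln D_i).
\end{equation}
We will show that $W$ behaves as a random walk with mean $\mu$ and variance $s^2>0$ per site. The parameters in Eq.~\eqref{main} are $\delta=-\mu/s^2$ and $\ell_0=2/s^2$.

Let $\epsilon_k$ be the eigenvalues of $\M$, and $X_{kl}$ the matrix elements of position between its eigenvectors. The Kubo formula of Ref.~\cite{drhv}, normalized per unit length, is
\begin{multline}
\sigma'(\omega)=\frac{8e^2}{hL}\sum_{k,l}(\epsilon_k-\epsilon_l)^2X_{kl}^2\\
\times\int_0^1\!dy\,A_k(y\omega)\,A_l(\omega-y\omega),
\label{kubo}
\end{multline}
with $A_k(\omega)=\omega/(\omega^2+\epsilon_k^2)$.

This formula already shows where the extra logarithm comes from. A pair with $\epsilon_k\ll\omega\ll\epsilon_l$ contributes $X_{kl}^2\ln(\omega/\epsilon_k)$, however large $\epsilon_l$ is. Summing over $l$, each slow cluster contributes $\ln(\omega/\epsilon_k)\sim\Gamma$ times its squared radius, of order $\Gamma^4$. The density of clusters is $\Gamma^{-2}$, so the total is $\Gamma^3$. The cluster average of Ref.~\cite{drhv} is cut off at links of strength $\omega$, and thus omits the stronger links inside a cluster. We now turn this counting into a proof.

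We first pass to imaginary frequency,
\begin{equation}
\sigma(i\omega)=\frac2\pi\int_0^\infty\frac{\omega\,\sigma'(\omega')\,d\omega'}{\omega^2+\omega'^2}.
\label{kk}
\end{equation}
With $G_k=1/(\epsilon_k+|\nu|)$ and $G_k'=1/(\epsilon_k+|\nu+\omega|)$, the Matsubara form of Eq.~\eqref{kubo} is
\[
\frac{2e^2}{h\omega L}\sum_{k,l}(\epsilon_k-\epsilon_l)^2X_{kl}^2\int d\nu\,(G_k-G_k')(G_l-G_l').
\]
The integrand times $(\epsilon_k-\epsilon_l)^2$ equals $(|\nu+\omega|-|\nu|)^2(G_k-G_l)(G_k'-G_l')$. These differences are commutators with the position operator, so in the site basis
\begin{multline}
\sigma(i\omega)=\frac{4e^2}{hL}\sum_{i,j}(i-j)^2\Big[\omega\!\int_0^\infty\!\!d\nu\,G_{ij}(\nu)G_{ij}(\omega+\nu)\\
+\int_0^{\omega/2}\!\!d\nu\,\frac{(\omega-2\nu)^2}{\omega}G_{ij}(\nu)G_{ij}(\omega-\nu)\Big].
\label{mats}
\end{multline}
Every term is positive. The leading part will turn out to be $(8e^2/h)Q$, where
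\begin{gather}
Q(\omega)=\frac1L\sum_{i,j}(i-j)^2F_{ij}J_{ij},\\
F=\int_0^\omega G\,d\nu=\ln(1+\omega/\M),\qquad J=\omega G(\omega).\nonumber
\end{gather}
We call $m_i=F_{ii}$ the frozen weight of site $i$, and write $p_i=J_{ii}=-\partial_\Gamma m_i\le1$.

Next we establish the statistics of $W$. The $n_i$ are bounded. To see this, let $i$ maximize $n_i$ and put $d=\M_{ii}$, so that $\|\M\|\le d+C$. The resolvent identity gives
\[
G_{ii}\le\frac1{d+\nu}+C\,\frac{G_{i-1,i-1}+G_{i+1,i+1}}{(d+\nu)^2}.
\]
We integrate over $\nu$, using $G_{jj}\le1/\nu$ for $\nu>1$ and $\int_0^1G_{jj}d\nu\le n_i+\ln(d+C)$. For $d\ge1$ this gives $n_i\le C+C[n_i+\ln(d+C)]/d^2$. Since $d\ge gn_i-C$, we obtain $n_i\le C$, uniformly for $\bar\alpha$ bounded below. Also $n_j\ge-\ln\|\M\|$ for every $j$. For $\bar\alpha$ in a compact range, $\|\M\|$, the entries of $\ln\M$, and the $m_i$ at $\omega\le1$ are therefore bounded.

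The $n_i$ depend only weakly on distant couplings. Let $\M,\M'$ belong to two chains with the same couplings on $I$. Let $\eta$ be a diagonal matrix supported in the interior of $I$, and write $\M_\nu=\M+\nu$. Then
\begin{gather*}
\Tr\eta\M_\nu\eta G=\Tr\eta^2+\sum_iD_i(\eta_i-\eta_{i+1})^2G_{i,i+1},\\
\Tr\eta\M_\nu\eta G'+\Tr\eta\M'_\nu\eta G\ge2\Tr\eta^2.
\end{gather*}
The first line is the IMS localization formula \cite{ims}. The second is the Cauchy-Schwarz inequality for $\M_\nu^{1/2}\eta G'^{1/2}$ and $\M_\nu'^{1/2}\eta G^{1/2}$. Together they bound $\Tr\eta(\M-\M')\eta(G-G')$ from above. Integrating that bound over $\nu$ yields
\[
g\sum_i\eta_i^2(n_i-n_i')^2\le C\sum_i(\eta_i-\eta_{i+1})^2.
\]
Let $\eta$ rise linearly from $0$ to $1$ within a distance $R$ of each end of $I$. The right side is then at most $C/R$. Hence the sites at distance between $R$ and $2R$ from the nearer end contribute at most $C$ to $\sum|n_i-n_i'|$. Summing over dyadic $R$,
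\begin{equation}
|W[I]-S(I)|\le C\ln(1+|I|),
\label{local}
\end{equation}
where $S(I)$ is the value of $W[I]$ for the isolated block $I$.

The $S(I)$ of disjoint blocks are independent, and by Eq.~\eqref{local} they are additive up to logarithmic errors. Thus $\E S(I)=\mu|I|+O(\ln|I|)$. Now halve $I$ repeatedly. The errors made at block size $2^k$ are independent and bounded by $Ck$. Their centered sum has $L^q$ norm at most $C_qk2^{-k/2}|I|^{1/2}$ for every $q$, which is summable in $k$. Consequently $S(I)$ is approximated on the scale $|I|^{1/2}$ by sums of independent bounded block variables.

It follows that $s^2=\lim\operatorname{Var}S(I)/|I|$ exists and is continuous in $\bar\alpha$, and that the central limit theorem holds. The same moment bounds and Kolmogorov's criterion show that $W/\Gamma$, on a block of $\Gamma^2$ sites rescaled to unit length, has a H\"older-$1/3$ norm with bounded moments. In the limit of Eq.~\eqref{main}, with lengths in units of $\ell_0\Gamma^2$, $W/\Gamma$ therefore converges to a Brownian motion $B$ with variance $2$ and drift $-2x$, provided $s>0$.

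To check this proviso, differentiate Eq.~\eqref{model}:
\[
\frac{\partial n}{\partial\alpha}=-\frac{\Pi}{1+g\Pi},\qquad \Pi_{ij}=\int_0^\infty G_{ij}^2\,d\nu .
\]
Schur's product theorem gives $\Pi\ge1/\|\M\|$. Hence $|\nabla_\alpha S|\le|I|^{1/2}/g$, and $-\partial_{\bar\alpha}S/|I|$ lies between $1/(g+\|\M\|)$ and $1/g$. As $\|\M\|\le C+|\bar\alpha|$, $\mu$ decreases from $+\infty$ to $-\infty$. It has a single zero $\bar\alpha_c$, which it crosses with finite nonzero slope.

Take a smooth $\tau$, compactly supported inside the support of $P$, with $\E(1-\tau)^2$ small. Put $\varphi=-(\tau P)'/P$. Integration by parts gives
\[
\E\Big[S\sum_j\varphi_j\Big]=\sum_j\E\Big[\tau_j\frac{\partial S}{\partial\alpha_j}\Big]\le-c|I|,
\]
where $\varphi_j,\tau_j$ are evaluated at $\alpha_j-\bar\alpha$. The $\varphi_j$ are independent with zero mean, so $\operatorname{Var}S\ge c|I|$. Thus $s>0$, and $\delta$ is comparable to $\bar\alpha-\bar\alpha_c$.

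We now relate the propagator to $W$. The entries of $G$ are positive, decrease with $\nu$, and factorize as $G_{ij}=\chi_i^-\chi_j^+$ for $i\le j$. The ratio $G_{ij}/G_{ii}$ also decreases with $\nu$, since it is proportional to a propagator of the subchain on one side of $i$. Therefore
\[
\rho_{ij}=G_{ij}/\sqrt{G_{ii}G_{jj}}=e^{-\lambda_{ij}}
\]
decreases with $\nu$, and $\lambda_{ij}\ge0$ is additive along the chain. Unless stated otherwise, these quantities are taken at $\nu=\omega$.

Monotonicity gives $F_{ij}\ge m_iJ_{ij}/p_i$, and positivity of $F$ gives $F_{ij}^2\le m_im_j$. Hence
\begin{gather}
m_ip_j\rho_{ij}^2\le F_{ij}J_{ij}\le\tfrac12(m_ip_j+m_jp_i)\rho_{ij},\label{sandwich}\\
\rho_{ij}^2\,m_i/p_i\le m_j/p_j.\label{harnack}
\end{gather}
From $\partial_\nu G=-G^2$ and $J^2\le J$ we have
\begin{equation}
-\partial_\Gamma p_i=p_i\Big(1-\sum_j\rho_{ij}^2p_j\Big)\ge0.
\label{sumrule}
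\end{equation}

Define $K_j^\pm=\sum_{k\gtrless j}(\chi_k^\pm/\chi_j^\pm)^2$, which decreases with $\nu$. Factorization gives, for $i\le j$,
\[
-\partial_\nu\ln G_{ij}=G_{ii}K_i^-+\sum_{k=i}^jG_{kk}+G_{jj}K_j^+.
\]
We integrate from $\omega$ to infinity, where $G_{ij}\simeq D_i\cdots D_{j-1}\nu^{i-j-1}$. With $m[I]=\sum_{k\in I}m_k$ and $Z=W-m$, the result is a local form of the Thouless formula \cite{thouless}:
\begin{gather}
Z[i,j]=\ln(D_jG_{ij})-Y_i^--Y_j^+,\label{thouless}\\
Y_j^\pm=\int_\omega^\infty G_{jj}K_j^\pm\,d\nu\ge0.\nonumber
\end{gather}
The case $i=j$ shows that $Y_j^\pm\le\ln G_{jj}+C$. Since $G_{ij}\le1/\omega$, we conclude that
\begin{equation}
-\lambda_{ij}-\Gamma-C\le Z[i,j]\le\Gamma+C.
\label{tube}
\end{equation}
A rise of $W$ by more than $\Gamma$ thus forces frozen weight, and a drop by more than $\Gamma$ forces the propagator to decay.

In particular, a block of $\lceil\Gamma^2\rceil$ sites with $S\le-4\Gamma$ adds at least $\Gamma$ to $\lambda$. Such blocks occur independently, with probability bounded below. Each site $z$ therefore has a range $\xi_z\ge\Gamma^2$ such that $\rho_{zj}\le e^{-c|j-z|/\Gamma}$ for $|j-z|\ge\xi_z$, and $\xi_z/\Gamma^2$ has exponential tails. Let $H_z$ be $\Gamma$ plus the oscillation of $W$ within distance $\xi_z$ of $z$. Then $H_z/\Gamma$ has bounded moments, and
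\begin{equation}
\sum_j\rho_{zj}p_j\le C,\quad\sum_j\rho_{zj}m_j\le CH_z,\quad m_z\le CH_zp_z.
\label{apriori}
\end{equation}
For the first two bounds, group the sites on each side of $z$ by the integer part of $\lambda_{zj}$. Each group has $\sum p_j\le C$ by Eq.~\eqref{sumrule}. Within the range $\xi_z$ it also has $\sum m_j\le CH_z$ by Eq.~\eqref{tube}, and more distant sites are negligible. For the third bound, the eigenvalue inequality $F\le2J+4JFJ$ gives $m_z\le2p_z+4p_z(\sum_j\rho_{zj}\sqrt{p_jm_j})^2$, and we apply Cauchy-Schwarz.

The central step is to show that there is no frozen weight beyond what Eq.~\eqref{tube} forces. Let $U_\Gamma$ be the maximum of $\sum(W[I]-\Gamma)$ over families of disjoint intervals, known as the upward truncated variation \cite{loch}. Cutting the chain into blocks lowers $U_\Gamma$ by at most $\Gamma$ per cut. Within a block we use $W[I]-\Gamma\le|W[I]|^3/\Gamma^2$ and the H\"older bound. Thus $U_\Gamma/\Gamma$ has bounded moments on blocks of length of order $\Gamma^2$, and $\E U_\Gamma\le CL/\Gamma$. We claim that
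\begin{equation}
\E\,m[1,L]\le\E\,U_\Gamma+CL\,\Gamma^{-5/4}.
\label{sharp}
\end{equation}

By Eq.~\eqref{apriori}, sites with $p_z<\Gamma^{-4}$ contribute at most $CL\Gamma^{-3}$ to the left side. Let $\mathcal A$ be the set of the other sites. Choose $0\le\Gamma_1<\Gamma$ and $1/\Gamma\le\kappa\le1$, and put $w_k=m_k(\Gamma_1)+\Gamma^{-2}$, with $m_k(\Gamma_1)$ evaluated at frequency $e^{-\Gamma_1}$.

For $z\in\mathcal A$, let $j\ge z$ be the first site with $K_j^+\le1/(\kappa w_j)$. It exists because $K_L^+=0$. At each earlier site $k\ge z$, the tail $\sum_{l\ge k}(\chi_l^+)^2$ shrinks by a factor $1+1/K_k^+\le e^{\kappa w_k}$. Hence
\[
(\chi_j^+/\chi_z^+)^2\ge e^{-\kappa w[z,j]}/(1+\Gamma^3).
\]
Splitting the integral for $Y_j^+$ at $e^{-\Gamma_1}$ gives $Y_j^+\le1/\kappa+\Gamma_1+C$. Choose $i\le z$ in the same way with $K^-$. By Eq.~\eqref{thouless}, the interval $I=[i,j]$ contains $z$ and satisfies
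\begin{equation}
Z[I]\ge\Gamma-\mathcal E-\kappa w[I],\quad \mathcal E=2\Gamma_1+\frac2\kappa+C\ln\Gamma.
\label{saturate}
\end{equation}

Take a minimal cover of $\mathcal A$ by such intervals, so that only consecutive ones overlap. Consider a maximal run of $r$ overlapping intervals, with union $I$. Add Eq.~\eqref{saturate} over the run and subtract the overlaps, each of which has $Z\le\Gamma+C$. This gives
\[
m[I]\le W[I]-\Gamma+r(\mathcal E+C)+2\kappa w[I].
\]
If $\mathcal E\le\Gamma/4$, each covering interval $I'$ obeys $W[I']-\Gamma/2\ge\Gamma/4-\kappa w[I']$. The odd and the even intervals form two disjoint families, so their total number is at most $8(U_{\Gamma/2}+\kappa w[1,L])/\Gamma$. Summing over the runs,
\[
m[\mathcal A]\le U_\Gamma+C(\mathcal E/\Gamma)\,U_{\Gamma/2}+C\kappa\,w[1,L].
\]
The choice $\Gamma_1=0$, $\kappa=16/\Gamma$ yields $\E\,m[1,L]\le CL/\Gamma$. We use this bound at $\Gamma_1=\Gamma^{1/2}$ and take $\kappa=\Gamma^{-3/4}$. Equation~\eqref{sharp} follows.

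We can now identify the clusters. For $t>0$, the path $B$ splits uniquely into alternating ascending and descending $t$-slopes. Each has height $t+\zeta$ with $\zeta\ge0$, and contains no reverse move as large as $t$ \cite{np,lmf,fagg}. Place the origin at a uniformly random site. Regard $m_i/\Gamma$ and $p_i$, taken at frequency $e^{-t\Gamma}$, as measures $\mathfrak m_t$ and $\mathfrak p_t=-\partial_t\mathfrak m_t$ on the rescaled line. The $\mathfrak m_t$ are decreasing and convex in $t$, and they are tight by Eq.~\eqref{sharp}. Pass to a subsequence along which they converge jointly with the walk. The limit is stationary.

By Eq.~\eqref{tube}, the limiting $\mathfrak m_t$ gives mass at least $\zeta$ to each ascending slope. On the other hand, $B$ stays within $t/2$ of a path that gains $\zeta$ on each ascending slope and otherwise does not increase. Its truncated variation per unit length is therefore at most the mean density of these $\zeta$. Cutting the chain into long blocks in Eq.~\eqref{sharp} shows that the mean density of $\mathfrak m_t$ is no larger. Hence, almost surely, \emph{each ascending slope carries mass exactly $\zeta$, and there is no mass elsewhere}.

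Fix a $t$ that is not the height of a nearby slope, and consider a small neighborhood of one ascending slope. Its limiting mass decreases at unit rate for $t'$ near $t$. Derivatives of convex functions converge, so $\sum p_i\to1$ on this neighborhood. Likewise $\sum p_i\to0$ in the interior of the adjacent descending slopes. Beyond those, $\rho$ is exponentially small in $\Gamma$ by Eq.~\eqref{tube}.

Because $\sum p_i$ changes by $o(1)$ over an interval of $t'$, Eq.~\eqref{sumrule} provides some $t'\le t$ at which
\begin{equation}
\sum_{i,j}p_ip_j(1-\rho_{ij}^2)\to0,
\label{rigid}
\end{equation}
the sum running over the neighborhood. The same then holds at $t$, since $p$ decreases and $\rho$ increases with $t$. By Eq.~\eqref{harnack}, $m_i/(\Gamma p_i)$ is asymptotically constant outside a set of vanishing $p$-weight. On that set it is bounded, by Eq.~\eqref{apriori}. Therefore $\mathfrak m_t=\zeta\,\mathfrak p_t$ on the slope.

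Together with $\partial_t\mathfrak m_t=-\mathfrak p_t$ and $\partial_t\zeta=-1$, this shows that the profile $\mathfrak p_t$ stays fixed as long as the slope does. When a descending slope reaches $\zeta=0$, its two neighbors merge. Continuity of $\mathfrak m_t$ then gives
\begin{equation}
\zeta=\zeta_1+\zeta_2,\quad\mathfrak p=r\mathfrak p^{(1)}+(1-r)\mathfrak p^{(2)},\quad r=\zeta_1/\zeta.
\label{merge}
\end{equation}
The first relation is the decimation rule of Refs.~\cite{fisher,hkv}, and the second fixes the weights inside a cluster. Slopes shrink to points as $t\to0$, so Eq.~\eqref{merge} determines every profile from $B$. The limit is thus independent of the subsequence.

To obtain the conductivity, define
\[
q_z^{(k)}=\sum_{i\le z<j}(j-i)(m_ip_j+m_jp_i)\rho_{ij}^k.
\]
Equation~\eqref{sandwich} states that $\sum_zq_z^{(2)}\le LQ\le\sum_zq_z^{(1)}$. Since $\rho_{ij}=\rho_{iz}\rho_{zj}$, Eq.~\eqref{apriori} gives $q_z^{(k)}\le C\xi_zH_z$. Thus $q_z^{(k)}/\Gamma^3$ is uniformly integrable, and pairs much farther apart than $\Gamma^2$ are negligible. By Eq.~\eqref{rigid}, for both values of $k$,
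\[
\frac{q_0^{(k)}}{\ell_0\Gamma^3}\to2\zeta\iint_{y<0<y'}(y'-y)\,\mathfrak p(dy)\,\mathfrak p(dy').
\]
The right side refers to the ascending $1$-slope containing the origin, and vanishes if there is none. Integrating over the position of the origin gives $2\zeta v$, where $v$ is the variance of the profile. Hence
\begin{equation}
\frac{\E Q}{\ell_0\Gamma^3}\to\frac{\Phi(x)}2,\qquad\Phi=4\mathcal N\langle\zeta v\rangle_{t=1},
\label{Qlimit}
\end{equation}
where $\mathcal N$ is the density of ascending slopes and $\langle\cdot\rangle$ is the average over them.

Now split both integrals in Eq.~\eqref{mats} at $\nu=\theta\omega$, with $\theta$ small and fixed. The first bound in Eq.~\eqref{apriori} holds at every frequency, and $\rho$ decreases with $\nu$. The argument just used for $q_z$ therefore gives
\[
\frac1L\,\E\sum_{i,j}(i-j)^2\nu^2G_{ij}(\nu)^2\le C\Gamma^2\qquad(\nu\ge\theta\omega).
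\]
The region $\nu>\theta\omega$ thus contributes only $O(\Gamma^2/\theta)$. In the region $\nu<\theta\omega$, the second propagator lies between its values at $(1\pm\theta)\omega$. Up to $O(\Gamma^2/\theta)$ and factors $1+O(\theta)$, this part lies between the two values $(8e^2/h)Q((1\pm\theta)\omega)$. Letting $\theta\to0$ proves Eq.~\eqref{main} for $\sigma(i\omega)$.

To return to real frequency, put $f(y)=\E\sigma'(\omega e^y)/\Gamma^3$. Equation~\eqref{kubo} implies $|f'|\le2f$. By Eq.~\eqref{kk}, the convolution of $f$ with $1/(\pi\cosh y)$ tends to the same constant at every fixed $y$. Subsequential limits of $f$ therefore exist and are bounded. The part $|y|>R$ of the convolution integral is at most $2e^{-R}$ times the convolutions centered at $\pm R$, so limits can be taken under the integral. The Fourier transform of $1/\cosh y$ has no zeros. By Wiener's theorem \cite{rudin}, every limit of $f$ equals that constant. This completes the proof of Eq.~\eqref{main}.

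We next evaluate $\Phi$, using the following known facts \cite{np,lmf,fagg}. The $t$-slopes are independent. The excess $\zeta$ is exponential with rate $R_\pm=x(\coth xt\pm1)$ for ascending and descending slopes, respectively. The density is $\mathcal N=R_+R_-=x^2/\sinh^2xt$. For either kind, the length $\ell$ obeys
\[
\langle e^{-y\ell}|\zeta\rangle=e^{-(1+\zeta\partial_t)\Theta},\qquad\Theta=\ln\frac{x\sinh\beta t}{\beta\sinh xt},
\]
with $\beta=\sqrt{x^2+y}$. Given $\zeta$, the length thus has mean $a+\dot a\zeta$ and variance $b+\dot b\zeta$. Here $a=\partial_y\Theta$ and $b=-\partial_y^2\Theta$ at $y=0$, and dots denote $\partial_t$.

Let $\hat y$ be the centroid of the profile, measured from the midpoint of the slope. Define $f_1=\langle v+\hat y^2|\zeta\rangle$ and $f_2=\langle\hat y^2|\zeta\rangle$. Mergers create slopes of excess $\zeta$ at the rate $\mathcal NR_-R_+^2e^{-R_+\zeta}\zeta\,dr$. Relative to the existing population this is $\mathcal N\zeta\,dr$, with $r$ uniform. Losses do not depend on the profile.

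In a merger across a descending slope of length $\ell_b$, the two parts are centered at $-(\ell_b+\ell_2)/2$ and $(\ell_b+\ell_1)/2$ from the new midpoint. Cross terms between $\hat y$ and lengths average to zero by reflection symmetry. Equation~\eqref{merge} then gives, for $j=1,2$,
\begin{equation}
(\partial_t-\partial_\zeta)f_j=\mathcal N\zeta\Big[2\!\int_0^1\! r^jf_j(t,r\zeta)\,dr-f_j+\Sigma_j\Big].
\label{flow}
\end{equation}
The sources $\Sigma_1$ and $\Sigma_2$ are the averages over $r$ and the lengths of $r(\ell_b+\ell_2)^2/2$ and $[(1-r)(\ell_b+\ell_1)-r(\ell_b+\ell_2)]^2/4$. Explicitly,
\begin{align}
\Sigma_1&=a^2+\frac b2+\Big(\frac{a\dot a}3+\frac{\dot b}{12}\Big)\zeta+\frac{\dot a^2\zeta^2}{24},\nonumber\\
\Sigma_2&=\frac{a^2}3+\frac b4+\frac{\dot b\,\zeta}{24}.
\end{align}
Read backward in $t$, Eq.~\eqref{flow} describes a Markov process in which $\zeta$ grows at unit speed and jumps downward. The bound $0\le f_j\le\langle\ell^2|\zeta\rangle/4$ vanishes as $t\to0$ at bounded $\zeta$, so it selects a unique solution. The scaling function is
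\begin{equation}
\Phi(x)=4\mathcal N\int_0^\infty\! d\zeta\,R_+e^{-R_+\zeta}\,\zeta\,(f_1-f_2)\Big|_{t=1}.
\label{Phi}
\end{equation}

At criticality, $a=t^2/6$, $b=t^4/90$ and $f_j=t^4f_j(1,\zeta/t)$. At $t=1$, Eq.~\eqref{flow} becomes $\mathcal L_jf_j=\zeta\Sigma_j$, where
\[
\mathcal L_j\zeta^k=(4-k)\zeta^k-k\zeta^{k-1}+\frac{k+j-1}{k+j+1}\zeta^{k+1}.
\]
Substitution shows that
\begin{align*}
f_1&=\tfrac1{360}+\tfrac1{90}\zeta+\tfrac1{108}\zeta^2+\tfrac1{54}\mathcal L_1^{-1}\zeta,\\
f_2&=\tfrac1{360}+\tfrac1{270}\zeta-\tfrac1{135}\mathcal L_2^{-1}1.
\end{align*}
Define $N_k^{(j)}=\int_0^\infty\zeta e^{-\zeta}(\mathcal L_j^{-1}\zeta^k)\,d\zeta$. Then
\begin{equation}
\Phi(0)=4\Big[\frac{19}{270}+\frac{N_1^{(1)}}{54}+\frac{N_0^{(2)}}{135}\Big].
\label{amp}
\end{equation}

The operator $\mathcal L_j^{-1}$ is the resolvent of the backward process in logarithmic time. The moments of that process stay bounded, because the $\zeta^{k+1}$ term above is positive for $k\ge1$. The $N_k$ are thus moments of a positive measure on $[0,\infty)$, and the Hankel matrices $(N_{k+l})$ and $(N_{k+l+1})$ are positive semidefinite. The $N_k$ also satisfy
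\[
(4-k)N_k-kN_{k-1}+\frac{k+j-1}{k+j+1}N_{k+1}=(k+1)!.
\]
For $j=1$, with $y=N_1$, the moments $N_0,\dots,N_5$ are
\[
\tfrac14,\ \ y,\ \ \tfrac{27}4-9y,\ \ 40y-15,\ \ \tfrac{395}4-\tfrac{335}3y,\ \ 90+240y.
\]
The two $3\times3$ Hankel matrices are positive on an interval of $y$, which contains $0.555$. The first determinant is negative at $0.558$ and the second at $0.553$. Hence $0.553<N_1^{(1)}<0.558$.

For $j=2$, with $y=N_0$, the next three moments are $3-12y$, $74y-14$ and $(200-860y)/3$. The $2\times2$ conditions read $70y^2-58y+9\le0$ and $2036y^2-412y-4\le0$. Hence $0.206<N_0^{(2)}<0.212$. Equation~\eqref{amp} now gives the stated bounds on $\Phi(0)$.

For $|x|\to\infty$ the profiles become uniform. On a $T$-slope, the cumulative frozen weight differs from the rise of $B$ by at most $T$, by Eq.~\eqref{tube} applied on both sides of a point. For $x\to-\infty$ we take $T=1$, which is much smaller than the typical $\zeta$. For $x\to+\infty$ we take $T=x^{-1/2}$. The probability of a merger after $T$ is then at most $(1+\zeta)\int_T^1\mathcal N\,dt\to0$, so the profile is that of a $T$-slope.

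The first-passage times of a slope through heights above $T$ have independent increments \cite{fagg}. Per unit height, their mean is $\dot a\simeq1/(2|x|)$ and their variance is $\dot b\simeq1/(4|x|^3)$. The slope is therefore asymptotically straight, and
\[
\langle v|\zeta\rangle\simeq\frac{\langle\ell^2|\zeta\rangle}{12}\simeq\frac{(1+\zeta)^2}{48x^2}.
\]
We insert this in Eq.~\eqref{Qlimit}, with $\mathcal N\simeq4x^2e^{-2|x|}$. The rate is $R_+\simeq2x$ for $x>0$ and $R_+\simeq2|x|e^{-2|x|}$ for $x<0$. The result is Eq.~\eqref{tails}. Within the scaling regime, then, $\sigma'\propto\omega^{2\delta}\ln^2\omega/\delta$ on the metallic side and $\sigma'\propto\omega^{-4|\delta|}/|\delta|^3$ on the superconducting side.

It is useful to compare with random-singlet spin chains, whose conductivity grows only as $\Gamma$ \cite{mdh}. Absorption there is resonant and involves only bonds of strength close to $\omega$. Here a phase-locked cluster sits at a single potential and exchanges pairs with the bath along its whole length. The factor $\zeta\Gamma$ plays the role of its running Andreev conductance, familiar for a single island \cite{fl}, and $v$ measures the mean square voltage across it.

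Equation~\eqref{mats} holds in any dimension $d$, with $i-j$ the displacement along the field and $L$ the volume. The same counting suggests $\sigma'\sim\Gamma^{1+(2-d)/\psi}$. A critical film would then show a logarithmic divergence, in place of the constant predicted in Ref.~\cite{drhv}. This extension is a scaling argument only. Our proof covers $d=1$, zero temperature, $N=\infty$ and bounded disorder.

In conclusion, the critical pair conductivity of the large-$N$ wire is $0.329\,(4e^2/h)\,\ell_0\ln^3(\omega_0/\omega)$, to three digits in the amplitude, and one universal function describes the crossover into both Griffiths phases. The result requires $L\gg\Gamma^2\gg1$, a regime that chains of 128 sites can hardly reach. Longer chains, or microwave measurements on long wires at $\omega\gg T$, could test it through the linear growth of $(\sigma')^{1/3}$ with $\ln(1/\omega)$.

\end{document}
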